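\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, amscd}
\usepackage{times}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\bpsi}{\bar{\psi}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bE}{\mathbb{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\def\<{\left\langle}
\def\>{\right\rangle}

\begin{document}

\title[Degree zero orbifold invariants from one elliptic curve]{Degree zero elliptic orbifold Gromov-Witten invariants from a single elliptic curve}
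\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tseng's formulas for the genus one degree zero dilaton and divisor invariants of a smooth proper Deligne-Mumford stack with projective coarse moduli space. The double inertia stack is one fiber of the map from the moduli stack of stable maps to $\Mbar_{1,1}$. Both invariants are integrals over this fiber, apart from one term, which vanishes because a Gauss map drops dimension.
\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\com$. Throughout, $\X$ is a smooth proper Deligne-Mumford stack whose coarse moduli space $X$ is projective. Write
$$\K:=\Mbar_{1,1}(\X,0)'$$
for the stack of twisted stable maps to $\X$ of genus $1$ and degree $0$ whose only marked point is non-stacky. It carries an evaluation map $ev_1:\K\to\X$, a descendant class $\bpsi_1$, and a virtual fundamental class of dimension $1$; see \cite{AGV}. The marked point cannot be forgotten, so the dilaton and divisor equations say nothing about the invariants
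\begin{equation*}
\<\tau_1(1)\>_{1,1,0}'^{\X}:=\int_{[\K]^{vir}}\bpsi_1,\qquad
\<\tau_0(D)\>_{1,1,0}'^{\X}:=\int_{[\K]^{vir}}ev_1^*D,
\end{equation*}
where $D\in H^2(\X,\com)$. The purpose of this paper is to give a simpler proof of their evaluation.

\begin{theorem}[Tseng \cite{ts}]\label{main}
For every such $\X$ and $D$,
\begin{equation}\label{dilaton}
\<\tau_1(1)\>_{1,1,0}'^{\X}=\frac{1}{24}\int_{II\X}c_{top}(T_{II\X}),
\end{equation}
\begin{equation}\label{divisor}
\<\tau_0(D)\>_{1,1,0}'^{\X}=-\frac{1}{24}\int_{II\X}\pi_\X^*D\cup c_{top-1}(T_{II\X}).
\end{equation}
\end{theorem}

An object $(x,g_1,g_2)$ of the {\em double inertia stack} $II\X$ is an object $x$ of $\X$ with two commuting automorphisms, and $\pi_\X:II\X\to\X$ forgets the automorphisms. The index $top$ is the rank of the bundle, taken on each connected component, and $c_{-1}=0$.

These formulas were conjectured by Jiang and Tseng \cite{jt} in their work on orbifold Virasoro constraints. The case $\X=BG$ follows from \cite{jk}. For a variety they follow from the equality $\K=\Mbar_{1,1}\times X$ and the formula for the virtual class of constant maps \cite{b}.

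In general $\K$ is not a product. The proof in \cite{ts}, the only earlier proof of the full theorem that we know, gets around this in stages. For a global quotient it describes $\K$ by moduli stacks of pointed connected admissible covers, and uses their degrees over $\Mbar_{1,1}$. It then introduces a stack $\X_2$ of bicyclic subgroups of stabilizers, glues maps from $\K$ and from $\Mbar_{1,1}\times II\X$ to $\Mbar_{1,1}\times\X_2$ out of the global quotient case, and compares their degrees component by component. A second proof in \cite{ts} applies when a torus acts with isolated fixed points.

We use instead one elliptic curve $E$ and the cartesian square
\begin{equation}\label{square}
\begin{CD}
II\X @>{\iota}>> \K\\
@VVV @VV{q}V\\
\Spec\com @>{[E]}>> \Mbar_{1,1}.
\end{CD}
\end{equation}
The virtual class is $c_{top}(V)-\bpsi_1c_{top-1}(V)$, where $V$ is a subbundle of $ev_1^*T_\X$ with $\iota^*V=T_{II\X}$. Since $\bpsi_1$ is $1/24$ times the class of the fiber (\ref{square}), every term containing $\bpsi_1$ is already an integral over $II\X$. The only other term is $ev_1^*D\cup c_{top}(V)$. It is pulled back from a Grassmann bundle of $T_\X$, and it integrates to zero because the image of $\K$ there is the image of the single fiber $II\X$. Thus we need no moduli of admissible covers, no stack $\X_2$, no degree counts and no gluing. The square and the virtual class are obtained in Section \ref{section:moduli} from one lemma over Artinian rings. The integrals are evaluated in Section \ref{section:computation}.

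No result of \cite{ts} is assumed, but two ideas are taken from it. Passing to the connected component of a pointed cover, in Lemma \ref{monodromy}, comes from \cite[Section 2.1]{ts}. The form of the obstruction bundle and the use of Serre duality, in Lemma \ref{obstruction}, come from \cite[Sections 2.2 and 4.1]{ts}. The principle behind (\ref{square}), that constant maps from a torus to an orbifold are given by commuting pairs, goes back to \cite{dhvw}; see \cite{lu} for loops. The Gauss map is modelled on the Nash blow-up. Our contribution is the reduction of both invariants to one fiber, including the vanishing in Lemma \ref{vanishing}.

\section{Moduli stacks}\label{section:moduli}

\subsection{Foundations}
Let $\fM$ be the stack of balanced twisted curves $(\C,p)$ of genus $1$ with one non-stacky marked point and stable coarse curve. The domain of a degree $0$ stable map is such a curve, so there are forgetful maps
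$$q:\K\to\fM\to\Mbar_{1,1}.$$
Let $\pi:\C_\K\to\K$ be the universal curve and $f:\C_\K\to\X$ the universal map. Chow groups have rational coefficients. We use the following standard facts.

\begin{enumerate}
\item[(F1)] $\K$ is a proper Deligne-Mumford stack \cite[Theorem 1.4.1]{av}.
\item[(F2)] Each point of $X$ has an affine \'etale neighborhood $X'$ with $\X\times_XX'\simeq[U/G]$, where $G$ is a finite group \cite[Lemma 2.2.3]{av}. The scheme $U$ is smooth, and it is affine because it is finite over $X'$.
\item[(F3)] $\fM$ is smooth of dimension $1$. The map $\fM\to\Mbar_{1,1}$ is an isomorphism over the locus of smooth curves, and has the local form $t\mapsto t^m$ at a curve whose node has stabilizer $\mu_m$ \cite{o}. In particular it is flat.
\item[(F4)] $[\K]^{vir}$ is defined by the obstruction theory $(R^\bullet\pi_*f^*T_\X)^\vee$ relative to $\fM$ \cite[Section 4.5]{AGV}. If $\K\to\fM$ is smooth, then $R^1\pi_*f^*T_\X$ is locally free and $[\K]^{vir}=c_{top}(R^1\pi_*f^*T_\X)\cap[\K]$ \cite[Proposition 7.3]{bf}.
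\item[(F5)] Degree identifies $A_0(\Mbar_{1,1})$ with $\mathbb{Q}$. The class $\psi_1$ is the first Chern class of the Hodge line bundle and has degree $1/24$.
\end{enumerate}
We write $\bE$ for the pull-back of the Hodge bundle to $\K$. Thus $R^1\pi_*\sO=\bE^\vee$ and $\bpsi_1=q^*\psi_1=c_1(\bE)$. In particular $\bpsi_1^2=0$.

\subsection{Degree zero maps}
Let $S=\Spec A$, where $A$ is an Artinian local $\com$-algebra with residue field $\com$, and let $(\C,p)\in\fM(S)$. Let $\Pi$ be the \'etale fundamental group of $(\C,p)$. It depends only on the closed fiber. Homomorphisms from $\Pi$ are understood to be continuous.

Consider the groupoid of pairs $(x,\rho)$, where $x\in\X(S)$ and $\rho:\Pi\to\Aut(x)$ is a homomorphism. Its arrows are the isomorphisms $x\to x'$ which carry $\rho$ to $\rho'$. Given a pair, let $H$ be the finite group $\rho(\Pi)$. The surjection $\Pi\to H$ defines a connected $H$-torsor over $\C$, and the action of $H$ on $x$ defines a map $S\times BH\to\X$. Together they give a degree $0$ map
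$$f_{x,\rho}:\C\to S\times BH\to\X,\qquad f_{x,\rho}\circ p=x.$$

\begin{lemma}\label{monodromy}
The functor $(x,\rho)\mapsto f_{x,\rho}$ is an equivalence from the groupoid of pairs to the groupoid of degree $0$ maps $\C\to\X$, representable or not.
\end{lemma}

\begin{proof}
An object of either groupoid lies over an infinitesimal neighborhood of one point of $X$. \'Etale maps are isomorphisms on such neighborhoods, so by (F2) we may replace $\X$ by $[U/G]$ with $U$ affine.

A map $\C\to[U/G]$ is a $G$-torsor $P\to\C$ with an equivariant map $\phi:P\to U$. Rigidify it by a lift $\tilde p:S\to P$ of $p$. Such lifts exist, and $G$ permutes them simply transitively. The pointed torsor $(P,\tilde p)$ has no non-trivial automorphisms and amounts to a homomorphism $\rho:\Pi\to G$. The connected component $P^\circ$ containing $\tilde p$ is a torsor under $H=\rho(\Pi)$, and $\phi$ amounts to an $H$-equivariant map $P^\circ\to U$. Now $P^\circ$ is proper and flat over $S$ with connected reduced closed fiber, so $H^0(P^\circ,\sO)=A$. As $U$ is affine, an $H$-equivariant map $P^\circ\to U$ is therefore just a point $u\in U(S)$ fixed by $H$.

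So the groupoid of maps is the quotient groupoid of the set
$$\{(u,\rho)\in U(S)\times\operatorname{Hom}(\Pi,G)\mid \rho(\Pi)\text{ fixes }u\}$$
by the action $g\cdot(u,\rho)=(gu,g\rho g^{-1})$. Since $[U/G](S)$ is the quotient groupoid of $U(S)$ by $G$, this is also the groupoid of pairs. By construction, the map corresponding to $(u,\rho)$ is $f_{u,\rho}$.
\end{proof}

Fix an elliptic curve $(E,0)$ and an isomorphism $\pi_1(E,0)\simeq\widehat{\mathbb{Z}}^2$.

\begin{proposition}\label{structure}
\hfill
\begin{enumerate}
\item The map $\K\to\fM$ is smooth. Hence $\K$ is smooth, $q$ is flat, and the maps with smooth domain are dense in $\K$.
\item There is a cartesian square (\ref{square}) with $ev_1\circ\iota=\pi_\X$. On $\com$-points, $\iota(x,g_1,g_2)$ is the map $f_{x,\rho}:E\to\X$ for which $\rho$ sends the two generators to $g_1,g_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
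(1) By the infinitesimal criterion, we must extend a stable map over an Artinian base $S$ as above to any given extension of its domain over an Artinian thickening $S\subset S'$. By Lemma \ref{monodromy} the map is some $f_{x,\rho}$. In a chart $[U/G]$, the object $x$ is an $S$-point of the fixed locus $U^H$. The fixed locus of a finite group on a smooth complex scheme is smooth, so $(x,\rho)$ extends to $S'$. This extends the map. Representability and stability depend only on the closed fiber, so they persist. The remaining assertions follow from (F3).

(2) Let $\F$ be the fiber product of $q$ and $[E]$. As $E$ has no nodes and the marked point is non-stacky, $\F(S)$ is the groupoid of degree $0$ maps $S\times E\to\X$, for any scheme $S$. The inertia of $\X$ is finite and unramified, so some integer $N>0$ kills every automorphism of every object of $\X$. Put $\Gamma=(\mathbb{Z}/N)^2$. The quotient $\pi_1(E,0)\to\Gamma$ defines $E\to B\Gamma$, and an object $(x,g_1,g_2)$ of $II\X(S)$ defines $S\times B\Gamma\to\X$. Composing them gives a morphism $II\X\to\F$, compatible with the maps to $\X$.

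A homomorphism from $\widehat{\mathbb{Z}}^2$ to a finite group is a commuting pair. So by Lemma \ref{monodromy} this morphism is an equivalence on $S$-points for every Artinian $S$ as above. It is therefore \'etale and an equivalence on $\com$-points, hence an isomorphism.
\end{proof}

\subsection{Obstruction theory}
Let $V:=T_{\K/\fM}=\pi_*f^*T_\X$. By Proposition \ref{structure}(1) it is a vector bundle. Its fiber at a map $f:\C\to\X$ is the space $H^0(\C,f^*T_\X)$ of first order deformations with fixed domain. By Proposition \ref{structure}(2) and (F3), $II\X$ is a fiber of $\K\to\fM$, so
\begin{equation}\label{tangent}
\iota^*V=T_{II\X}.
\end{equation}

\begin{lemma}\label{obstruction}
$V$ is a subbundle of $ev_1^*T_\X$, with fiber $(T_x\X)^H$ at the $\com$-point $f_{x,\rho}$, where $H=\rho(\Pi)$. Moreover $R^1\pi_*f^*T_\X\simeq\bE^\vee\otimes V$.
\end{lemma}

\begin{proof}
Let $\C$ be the domain of $f_{x,\rho}$. For a representation $W$ of $H$, let $W_\C$ be the vector bundle obtained by pull-back along $\C\to BH$. The corresponding $H$-torsor is proper, connected and reduced, so $H^0(\C,W_\C)=W^H$. The dualizing sheaf of $\C$ is pulled back from the coarse curve, since only a node can be stacky, and so it is trivial. Serre duality then gives $H^1(\C,W_\C)\simeq((W^\vee)^H)^\vee$. Thus $W_\C$ has no cohomology if $W^H=0$.

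Put $T=T_x\X$, so that $f_{x,\rho}^*T_\X=T_\C$. The evaluation map $\pi^*V\to f^*T_\X$ restricts on $\C$ to the inclusion $(T^H)_\C\subset T_\C$. Hence there is an exact sequence of vector bundles on $\C_\K$,
$$0\to\pi^*V\to f^*T_\X\to Q\to0,\qquad Q|_\C=(T/T^H)_\C.$$
Restricting it to the marked section proves the first claim. Since $(T/T^H)^H=0$, the bundle $Q$ has no cohomology on any fiber. So $R^\bullet\pi_*Q=0$, and $R^1\pi_*f^*T_\X\simeq R^1\pi_*\pi^*V=\bE^\vee\otimes V$.
\end{proof}

From (F4) and $\bpsi_1^2=0$ we now get
\begin{equation}\label{vir}
[\K]^{vir}=c_{top}(\bE^\vee\otimes V)\cap[\K]=\big(c_{top}(V)-\bpsi_1\,c_{top-1}(V)\big)\cap[\K].
\end{equation}

\section{Computation}\label{section:computation}

\subsection{Restriction to the fiber}
The push-forward of $[\Spec\com]$ along $[E]$ is a zero-cycle of degree $1$ on $\Mbar_{1,1}$. By (F5) its class is $24\,\psi_1\cap[\Mbar_{1,1}]$. Flat pull-back along $q$ commutes with proper push-forward in the cartesian square (\ref{square}), so
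\begin{equation}\label{fiber}
\bpsi_1\cap[\K]=\frac{1}{24}\,\iota_*[II\X].
\end{equation}

\subsection{Dilaton}
Using (\ref{vir}) and $\bpsi_1^2=0$, and then (\ref{fiber}) and (\ref{tangent}), we find
$$\int_{[\K]^{vir}}\bpsi_1=\int_\K\bpsi_1\,c_{top}(V)=\frac{1}{24}\int_{II\X}c_{top}(T_{II\X}).$$
This proves (\ref{dilaton}).

\subsection{Divisor}
In the same way, using also $ev_1\circ\iota=\pi_\X$,
$$\int_{[\K]^{vir}}ev_1^*D=\int_\K ev_1^*D\cup c_{top}(V)-\frac{1}{24}\int_{II\X}\pi_\X^*D\cup c_{top-1}(T_{II\X}).$$
So the next lemma gives (\ref{divisor}) and completes the proof of Theorem \ref{main}.

\begin{lemma}\label{vanishing}
$\int_\K ev_1^*D\cup c_{top}(V)=0$.
\end{lemma}

\begin{proof}
Let $\K_r\subset\K$ be the open and closed substack where $V$ has rank $r$. It has pure dimension $r+1$, and $\F_r:=\iota^{-1}(\K_r)$ has pure dimension $r$. The subbundle $V\subset ev_1^*T_\X$ defines a Gauss map to the Grassmann bundle of $r$-planes in $T_\X$,
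$$\gamma:\K_r\to\Gr_r(T_\X),\qquad f_{x,\rho}\mapsto\big(x,(T_x\X)^{H}\big).$$
Put $Z=\gamma(\iota(\F_r))$. It is closed, since $\F_r$ is proper, and $\dim Z\leq r$.

Let $f_{x,\rho}$ be a $\com$-point of $\K_r$ with smooth domain. Then $H$ is generated by two commuting elements $g_1,g_2$. The map $\iota(x,g_1,g_2)$ has the same $x$ and the same $H$, so it lies in $\K_r$ and has the same image under $\gamma$. Thus $\gamma(f_{x,\rho})\in Z$. Such points are dense by Proposition \ref{structure}(1), so $\gamma(\K_r)\subset Z$. As $\dim Z<r+1$, we get $\gamma_*[\K_r]=0$.

The map $ev_1$ factors through $\gamma$, and $V$ is the pull-back by $\gamma$ of the tautological bundle. By the projection formula the integral over each $\K_r$ is zero.
\end{proof}

\begin{remark}
\hfill
\begin{enumerate}
\item
The square (\ref{square}) does not make $\K$ a product. For $\X=B\mu_2$ the stack $II\X$ has four connected components, while $\K$ has two, because $SL_2(\mathbb{Z})$ permutes the three connected double covers of $E$ transitively. The proof never has to determine this monodromy, or the ramification of $q$ over the nodal curve.
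\item
Equations (\ref{vir}), (\ref{fiber}) and $\gamma_*[\K_r]=0$ hold in Chow groups. So the same argument proves the following identities in $A_*(\X)$:
\begin{equation*}
\begin{split}
ev_{1*}(\bpsi_1\cap[\K]^{vir})&=\frac{1}{24}\,\pi_{\X*}\big(c_{top}(T_{II\X})\cap[II\X]\big),\\
ev_{1*}[\K]^{vir}&=-\frac{1}{24}\,\pi_{\X*}\big(c_{top-1}(T_{II\X})\cap[II\X]\big).
\end{split}
\end{equation*}
\end{enumerate}
\end{remark}

\end{document}
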